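# The Monotone Partition Number of Simple Polygons in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm that computes the minimum number of monotone polygons into which a simple polygon can be cut. The cuts are arbitrary, and every piece may have its own direction. Keil [SIAM J. Comput., 1985] solved the version in which all cuts are diagonals. With Steiner points, earlier algorithms require all pieces to share one direction [Liu and Ntafos, Inf. Process. Lett., 1988; Wei, Joneja and Mount, Comput.-Aided Des., 2012] or restrict the cuts. To our knowledge, the general problem was not known to be in NP.

## 1 Introduction

A simple polygon is *monotone* if there is a direction $\theta$ such that every line of direction $\theta$ meets its boundary in at most two points. A *monotone partition* of a simple polygon $P$ is a set of interior-disjoint monotone polygons, the *pieces*, whose union is $P$. Corners of pieces that are not corners of $P$ are *Steiner points*.

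In 1985, Keil [6] gave polynomial-time algorithms for minimum partitions into convex, spiral, star-shaped and monotone pieces, all without Steiner points. With Steiner points, the convex case was solved by Chazelle and Dobkin [2], and the star-shaped case by Abrahamsen, Blikstad, Nusser and Zhang [1]. As far as we know, the complexity of the monotone case has remained open. We settle it.

**Theorem 1.** *Given a simple polygon with rational coordinates, the minimum number of pieces in a monotone partition can be computed in time polynomial in the size of the input.*

The algorithm returns the optimal number of pieces. It does not return their coordinates, because our conversion of its certificate into a partition is an existence proof.

**Related work.** Keil's survey [7] covers the classical decomposition problems. Liu and Ntafos [10] find minimum partitions, with or without Steiner points, in which all pieces are monotone in one common direction. Wei, Joneja and Mount [12] treat this version for polygons with holes. Lee, An, Kim and Ahn [9] let each piece be $x$- or $y$-monotone, but use only horizontal cuts. Steiner points can cause real algebraic difficulties: Kleist and Scherzer [8] show that minimum triangle partitions may need irrational ones.

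We use three techniques from [1]:

- analysing an extremal solution through its *tripods*, in which three cuts anchored at reflex corners meet in a point;
- the *greedy choice* of keeping only the least restrictive solution of a subproblem;
- handing a triangle over to the neighbouring pieces in order to normalize points on the boundary.

Our counting argument is a discrete index argument of the kind used in [4]. We also rely on two topological theorems [11, 13], stated in Appendix A.

**Challenges.** Three pieces that meet in a tripod constrain each other's directions, and these constraints can be chained. We therefore cannot list candidate directions in advance. Moreover, a monotone piece can be a long winding corridor, and many such corridors can pass side by side around one reflex corner. The cuts of a tripod thus need not separate $P$ into independent parts. A priori, there could also be many layers of pieces that never touch $\partial P$.

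### 1.1 Practical Motivation

Monotone pieces are the regions that a sweep line traverses without splitting. They are the standard intermediate step in triangulation [3], and a monotone region can be filled by a single back-and-forth tool path.

### 1.2 Technical Overview

**Plans.** We relax partitions to *plans*, in which the graph of cuts is mapped into $P$ and may fold over itself. The only condition is that each face stays in a maximal monotone region. Every plan can be unfolded into a partition, so the algorithm only has to test whether triples of such regions intersect.

**Blocks.** A connected component of the cuts, together with the faces around it, is a *block*. In an extremal plan we orient the cuts so that at most one leaves each vertex, and so that tripods are sinks. By Euler's formula, a block then has at most one tripod or one enclosed face. It follows that the direction of any face can be rotated freely in one of the two senses.

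**Greedy choice.** The part of $P$ behind a face therefore matters only through the smallest and largest direction that it allows for that face. A dynamic program stores these two numbers.

### 1.3 Open Problems & Discussion

We have not optimized the exponent, which is large. Two further questions remain. Can the coordinates of an optimal partition be computed in polynomial time? Does the theorem extend to the weaker notion of monotonicity that allows edges parallel to $\theta$? Our proof uses that directions can be perturbed.

### 1.4 Organization

Section 2 introduces plans, Section 3 proves the structural theorem, and Section 4 gives the algorithm. The appendices prove the two lemmas on plans stated in Section 2.

## 2 Preliminaries

### 2.1 Definitions

*Geodesics* are shortest paths in $P$. *Convex* and *hull* are meant in the geodesic sense unless we say Euclidean.

**Corners and walls.** For any two input corners that see each other, including the ends of an edge, extend their segment as far as possible inside $P$. Declare its ends to be corners too. The segments of $\partial P$ between consecutive corners are *walls*. This gives the following property.

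**(V)** If a reflex corner $D$ sees an interior point of a wall, it sees the whole wall. The triangle spanned by $D$ and the wall is not crossed by any line through $D$ and an input corner visible from $D$.

**Directions.** A direction is *critical* if it is spanned by two corners. The open arcs between consecutive critical directions are *cells*. If a cell runs counterclockwise from the vector $a$ to the vector $a'$, we identify the direction $(1-\tau)a+\tau a'$ with the number $\tau\in(0,1)$. Directions are *generic* if these numbers are algebraically independent over $\mathbb Q$. We write $\xi_\theta$ for a nonzero linear function that is constant on lines of direction $\theta$.

**Pockets.** At a reflex corner $D$, measure angles counterclockwise so that $P$ occupies $[0,A]$. For non-critical $\theta$, call $D$ a *cusp* if both rays of direction $\theta$ enter $P$. Their angles are $\gamma(\theta)$ and $\gamma(\theta)+\pi$. Following them to $\partial P$ gives the *positive* and the *negative half-chord*.

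Each half-chord cuts off a relatively open *pocket* with *apex* $D$. The positive pocket starts in the angles $[0,\gamma(\theta))$ and grows with $\theta$. The negative pocket starts in $(\gamma(\theta)+\pi,A]$ and shrinks as $\theta$ grows. The complement of a pocket is convex. The cusps, and the corners in each pocket, depend only on the cell of $\theta$.

A set is *$\theta$-tame at $D$* if it avoids one of the two pockets. It is *$\theta$-tame* if this holds at every cusp. For a tame pair of corners $s,t$, the *lane* $L_\theta(s,t)$ is obtained by removing at every cusp a pocket that contains neither $s$ nor $t$, the positive one if there is a choice.

**Lemma 2.** *Let $\theta$ be non-critical.*

*(a) The hull of a $\theta$-tame set is $\theta$-tame, and $\xi_\theta$ is weakly monotone along every geodesic in it.*

*(b) If any two points of $X$ are joined in $P$ by a path along which $\xi_\theta$ is weakly monotone, then $X$ is $\theta$-tame.*

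*(c) If one pocket is removed at every cusp and the remainder $M$ is nonempty, then $M$ is a lane. At the cusps in $M$, the lane removes the same pockets.*

*Proof.* (a) Complements of pockets are convex. A geodesic on which $\xi_\theta$ is not monotone bends around a cusp from one pocket into the other.

(b) A path between the two pockets leaves one and enters the other on the same side of the line through the cusp.

(c) Half-chords of different cusps are disjoint. So if $M$ meets a half-chord, it also contains its apex and the adjacent part of the kept pocket. Hence $\xi_\theta$ attains its extremes on $M$ at convex corners $s,t$. The same reasoning gives an extreme convex corner inside each kept pocket with apex in $M$, and by (a) this corner is $s$ or $t$. At a cusp outside $M$, a pocket without $s$ and $t$ misses $M$. Thus $M=L_\theta(s,t)$. ∎

### 2.2 Plans and Taut Plans

A *frame* is a cyclic sequence of points that goes once counterclockwise around $\partial P$, with repetitions allowed. Its *sides* are the geodesics between consecutive points.

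A *plan* consists of the following data:

- a subdivision of a disc into faces by a connected plane graph that contains the boundary circle;
- a map $\varphi$ of the graph into $P$ that sends edges to geodesics and the boundary vertices to the points of a frame;
- a direction $\theta_f$ for each face $f$, such that the hull $K_f$ of the vertices of $f$ is $\theta_f$-tame.

The map need not be injective. A face *owns* the sides on its boundary. If a face touches itself, we delete what it encloses. A plan is *full* if its frame consists of all the corners, and *generic* if its directions are.

For a fixed graph, frame of corners and choice of cells and pockets, the feasible direction vectors form a semi-algebraic set defined over $\mathbb Q$. Hence:

**(G)** A generic plan remains realizable for all nearby directions.

**Lemma 3.** *Every plan can be replaced by one with the same frame and owners, no new faces and no larger hulls, which is* taut *in the following sense. Subdivide the interior edges at corners and contract those of length zero.*

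- **(T1)** *The plan avoids every pocket that its frame avoids.*
- **(T2)** *The edges at an interior vertex leave it in distinct directions, in the cyclic order of the graph. They divide its neighbourhood into* wedges, *one per face. The boundary of a face $f$ runs once counterclockwise around the weakly simple polygon $K_f$. It turns right only around the exterior of $P$, at reflex corners.*
- **(T3)** *At an interior vertex that lies on $\partial P$, one wedge contains the exterior of $P$. This wedge is at most $\pi$. Its face is the* shield *of the vertex, and near the vertex its hull lies in that wedge.*
- **(T4)** *If the frame consists of corners, then along every edge of non-critical direction, the hulls of both faces have positive width.*

**Lemma 4.** *$P$ has a monotone partition into at most $k$ pieces if and only if it has a generic full plan with at most $k$ faces.*

Lemma 3 is proved in Appendix A, and Lemma 4 in Appendices B and C.

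## 3 Structural Results on Blocks

A *block* is a plan whose frame consists of corners and whose sides are owned by distinct faces. The ends of a side are the *contacts* of its owner. Each contact that is a cusp for the owner carries a *sign*, which prescribes the pocket that the owner must avoid there. Faces without a side are *enclosed*.

A *version* of a block is a plan with the same frame, owners, signs and directions, and no new faces. A block with at least three sides is *irreducible* if no version has fewer faces, and in no version is a boundary vertex incident to a third face.

**Theorem 5.** *Consider a generic irreducible block.*

*(a) At most one face is enclosed.*

*(b) Let $b$ be a face, and let $\theta'<\theta_b<\theta''$ lie in one cell $C$. Suppose that no enclosed face other than $b$ has its direction in $[\theta',\theta'']$. Then some version remains valid, signs included, for every direction of $b$ in $[\theta_b,\theta'']$, or some version remains valid for every direction of $b$ in $[\theta',\theta_b]$.*

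By enlarging the interval slightly, we assume that $\theta'$ and $\theta''$ are rational. Let $\mathbb F$ be the field generated by the directions of the faces whose direction is outside $C$. The directions of the other faces are transcendental over $\mathbb F$.

### 3.1 Legs and Plateaus

If $K_f$ is $\psi$-tame, the points of $K_f$ where $\xi_\psi$ is largest form a point or a segment, and so do those where it is smallest. These are the *$\psi$-plateaus* of $f$.

**Lemma 6.** *Let $f$ be a face of a taut version, and let $K_f$ be $\psi$-tame.*

*(a) If $f$ is the shield of $q$, then its two edges at $q$ lie strictly on opposite sides of the $\psi$-line through $q$.*

*(b) Suppose the boundary of $f$ has a local extremum of $\xi_\psi$ with a left turn at an interior vertex, or along a segment with left turns at both ends. Then this vertex or segment is a plateau.*

*Proof.* (a) The two edges form a geodesic, so by Lemma 2(a) we only need to exclude an edge parallel to $\psi$. Such an edge lies on a half-chord from $q$, and by (T4), $K_f$ enters its pocket. The other edge lies in the opposite pocket, or on its half-chord with $K_f$ again on the pocket side. This contradicts tameness.

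(b) A geodesic from there to a more extreme point would start by moving the wrong way, contradicting Lemma 2(a). ∎

**Ranges.** We will assign to each face $f$ and cusp $D$ a *range* $[r^-,r^+]\ni\theta_f$, initially a single point. We require $K_f$ to be tame at $D$, and to obey its sign if $D$ is a contact, for all directions in the range. One of two cases then holds.

1. For one choice of sign $\pm$, either $D$ is a contact with sign $\pm$, or $K_f$ meets the $\mp$ pocket of direction $r^\pm$. Then $K_f$ avoids the $\pm$ pocket of direction $r^\pm$, which we call its *barrier*. If $K_f$ meets the half-chord of the barrier outside $D$, it does so in a segment starting at $D$. This is a *positive* or *negative leg*.
2. $K_f$ avoids both pockets for some direction in the range.

Indeed, the directions for which $K_f$ avoids the positive pocket and those for which it avoids the negative pocket form two closed sets that cover the range.

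In Case 2 with a one-point range, either pocket can serve as the barrier. If possible, we take one whose half-chord $K_f$ does not touch outside $D$. Otherwise we may take either, and $K_f$ meets its half-chord in a segment from $D$, called a *pseudo-leg*.

Avoiding the barrier implies the requirement at $D$. When we later bound the value of some $\xi_\psi$ on $K_f$, the region beyond the bound is also a barrier. A face is *pinned* at a point that lies on the boundary of one of its barriers.

A face lies on the side of its leg or pseudo-leg that is away from the pocket. Collinear half-chords have the same apex, since their direction is not critical. Therefore:

**(S)** No edge lies on a leg or pseudo-leg of both of its faces.

**Lemma 7 (Pushing).** *In a taut version, let $E$ be a leg or pseudo-leg of $f$ without its apex, or a plateau of $f$ without boundary vertices. Suppose that no face across an edge of $E$ is pinned along that edge. Call a vertex of $E$* stuck *if it lies in the interior of $P$ and all its faces other than $f$ are pinned there. If no vertex is stuck, then $f$ can be moved off $E$ so that $K_f$ shrinks and all faces still avoid their barriers. Several legs can be treated at once.*

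*Proof.* At each vertex $q$ of $E$, choose a face $z\ne f$ that is not pinned. If $q\in\partial P$, choose the shield instead. It differs from $f$, and none of its barriers meets the sector of $P$ between its two edges near $q$. This follows from Lemma 6(a) and the fact that pockets at $q$ are sectors adjacent to a wall.

Put a new vertex on every edge at $q$, close to $q$. Join consecutive new vertices by geodesics, and give the resulting small polygon to $z$. The only vertices of $f$ left on $E$ are new ones. Their other faces are not pinned there, so we can move them slightly into $K_f$. ∎

**Lemma 8 (Tripods).** *Suppose that every face at a vertex $q$ in the interior of $P$ has a leg or pseudo-leg through $q$. Then every edge at $q$ lies on one of them, and they all have the same sign. Three of them have directions in three different cells.*

*Proof.* Each face has an edge at $q$ that points to the apex of its leg or pseudo-leg. By (S) these edges are distinct, so they are all the edges at $q$. Hence every face takes the edge on the same side of its wedge, which means that the signs agree.

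No two of these edges are opposite, since that would make their direction critical. So all wedges are less than $\pi$, and $q$ lies inside the triangle of three apexes. The directions of the sides of this triangle are critical, and they separate the directions from $q$ to the three apexes. ∎

We will only widen ranges inside $C$. Two of the three lines in Lemma 8 thus have directions of faces outside $C$, so **$q$ has coordinates in $\mathbb F$**.

### 3.2 An Extremal Version

We add constraints in stages and call a version *admissible* if it meets the constraints so far. All constraints are closed and are preserved when hulls shrink. There are finitely many graphs to consider, so all optima below are attained, and by taut versions.

**Stage 1.** For each face $f$ with $\theta_b<\theta_f<\theta''$, choose a rational $\eta_f>0$, strictly increasing with $\theta_f$. Take them so small that $[\theta'',\theta''+\eta_f]$ lies in $C$ and contains no direction of a face.

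Call a cusp $D$ *committed* for $f$ if it is a contact of $f$ with sign $+$, or if its negative pocket contains a contact of $f$. At committed cusps, where Case 1 always holds, put
$$r^+=\max(\theta_f,\;t^++\eta_f).$$
Choose $t^+\le\theta''$ as large as possible.

**Stage 2.** Do the mirror image of Stage 1 for the faces with $\theta'<\theta_f<\theta_b$. This determines $t^-\ge\theta'$.

**Stage 3.** If $t^+=\theta''$, set $r^+=s^+$ for $b$ at all cusps, with $s^+\le\theta''$ as large as possible. Otherwise let $s^+=\theta_b$.

**Stage 4.** Determine $s^-\ge\theta'$ in the same way.

If $s^+=\theta''$ or $s^-=\theta'$, then Theorem 5(b) holds.

**Lemma 9.** *If $s^+<\theta''$, then every taut admissible version has a vertex in the interior of $P$ at which all faces have positive legs. If $s^->\theta'$, the same holds with negative legs. Every end of a range of a face $f$ is $\theta_f$ or lies in $\mathbb F\cap C$.*

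*Proof.* Suppose Stage 1 or Stage 3 stopped before $\theta''$, and consider only the constraints of that stage and earlier ones. Whenever there is a choice of pseudo-legs, choose the negative one. Apply Lemma 7 to the legs that move with the parameter. In Stage 3 they all belong to $b$, so $K_b$ only shrinks and we need no barriers for it.

If no vertex were stuck, we could clear these legs and increase the parameter. So some vertex is stuck. By Lemma 8, all its faces have positive legs, and these remain legs under the later constraints. The vertex has coordinates in $\mathbb F$, so the moving leg, and with it the parameter, has its value in $\mathbb F$. The negative case is symmetric. ∎

**Stage 5.** We now fix the barriers of $b$. Let $I=[s^-,s^+]$, and treat in turn each cusp $D$ of $C$ that is not a contact of $b$.

- Suppose that no admissible version has $K_b$ avoiding both pockets at $D$ for a direction in $I$. Take any admissible version and require its barrier from now on. All remaining versions are then in Case 1 at $D$.
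- Otherwise, require $K_b$ to avoid both pockets for one such direction $\psi\in I$, and let both be barriers. If possible, choose $\psi=\theta_b$, or choose $\psi$ transcendental over all directions used so far. Such a $\psi$ is *regular*.

If no regular choice exists, then $\psi\in\mathbb F$, and $K_b$ touches one of the two half-chords outside $D$ in every admissible version. To see this, note that $I$ is then not a single point, and that an untouched half-chord lets us turn $\psi$ slightly in the corresponding sense. This proves the claim if $\psi$ is an end of $I$. If $\psi$ is interior to $I$, both half-chords are touched and neither can be cleared. Lemmas 7 and 8, with the touched segments as pseudo-legs, give a point with coordinates in $\mathbb F$ on one of them. So $\psi\in\mathbb F$.

**Stage 6.** Finally we retract plateaus one after another, each as far as possible, and keep the resulting bounds as constraints. The order is:

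1. for each pair of pockets fixed in Stage 5, the $\psi$-plateau of $b$ that faces them;
2. the two $\theta_b$-plateaus of $b$;
3. the two $\theta_f$-plateaus of each other face $f$.

If $K_b$ touches a pair of half-chords fixed in Stage 5, then by Lemma 6(b) it does so in the corresponding plateau.

Fix a taut admissible version. Its legs and the plateaus of Stage 6 are its *tight segments*. An edge on a tight segment of one of its faces is *tight*.

**Lemma 10.**

*(a) No edge lies on tight segments of both of its faces.*

*(b) Every interior edge of $f$ that is parallel to $\theta_f$ is tight.*

*(c) Every plateau of Stage 6 contains a boundary vertex, or a vertex in the interior of $P$ at which each other face has a leg or an earlier plateau.*

*Proof.* (a) Legs and plateaus of irregular direction lie on half-chords, with the face on the side away from the pocket. For them, the argument for (S) applies. Any other plateau has direction $\theta_f$ or a regular $\psi$. By Lemma 9 and Stage 5, no other face has a tight segment of this direction.

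(b) Consider the maximal straight part of the boundary of $f$ that contains the edge. If it ends in two left turns, it is a plateau by Lemma 6(b). Otherwise it ends in a right turn around a cusp, and it is a leg.

(c) Consider only the constraints that precede this plateau. Its line is not parallel to a pseudo-leg of another face, so it meets each pair of such half-chords in at most one point. We can thus choose the pseudo-legs to miss the plateau outside their apexes. By (a), Lemma 7 applies. The plateau cannot be retracted further, so it contains a boundary vertex or a stuck vertex. ∎

For each plateau, fix a vertex as in (c), a boundary vertex if there is one. Call it the *source* of the plateau.

### 3.3 Orienting the Cuts

Orient each leg away from its apex and each plateau away from its source. A leg and a plateau of the same face overlap only when both start at the same contact, so this is consistent.

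Let $e$ be an interior edge that is not tight, with faces $f$ and $g$. Let $n_f(e)$ be the vector of direction $\theta_f$ that points from $e$ into $f$, and define $n_g(e)$ likewise. These exist by Lemma 10(b), lie on opposite sides of $e$, and are not parallel. So exactly one of the two directions along $e$ is a positive combination of them. Orient $e$ in the *opposite* direction.

**Lemma 11.** *At most one edge leaves each interior vertex $q$.*

*Proof.* Suppose first that $q$ is a source, and let $f$ own the earliest plateau with source $q$. Every other face at $q$ has a leg or an earlier plateau through $q$, and hence a tight edge entering $q$. These edges are distinct by Lemma 10(a), so at most one edge remains.

Now suppose that $q$ is not a source, and let $e$ be a non-tight edge of a face $f$ at $q$. Then $n_f(e)$ lies in the closed wedge of $f$. Otherwise $q$ would be a one-point plateau by Lemma 6, and hence a source. If both edges of $f$ at $q$ are non-tight, they give the same vector, since by tameness no wedge has both $\theta_f$-directions in its interior. Write $n_f$ for this vector.

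Each non-tight edge thus has an *arc* of directions, which runs from $n_f$ through the edge to $n_g$. The arcs have disjoint interiors. The edge leaves $q$ exactly when its arc is longer than $\pi$. There are three cases.

**Case 1: No tight edge leaves $q$.** At most one arc is longer than $\pi$.

**Case 2: A tight segment passes straight through $q$.** One of its edges leaves $q$. The other wedges add up to $\pi$, so no arc is longer than $\pi$. By Lemma 10(a), no other tight edge leaves $q$.

**Case 3: A leg of a face $y$ starts at $q$.** By symmetry, let it be positive, with apex $D$ and direction $r$. Since $q$ is an interior vertex, $y$ turns right at $q$. Its wedge is $(\gamma(r),\gamma_2)$ with $\gamma_2>\gamma(r)+\pi$. All other wedges are less than $\pi$, so the leg is the only tight edge that leaves $q$.

Let $z$ be the shield of $q$. Its edges have angles $\gamma_1'\le\gamma(r)$ and $\gamma_2'\ge\gamma_2$. We claim that $\theta_z\notin[\theta_y,r]$.

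Suppose otherwise. Then $r>\theta_y$, so $\theta_b\le\theta_y<\theta_z<\theta''$. Hence $z$ is not enclosed, and it took part in Stage 1. Its hull meets the negative pocket of direction $\theta_z$, so it avoids the positive one. By (T3), $K_z$ leaves $D$ only at angles in $[\gamma(\theta_z),\gamma(r)]$ and at angles of at least $\gamma_2'$.

The former angles are non-critical, whereas a geodesic from $D$ to a contact starts in a critical direction. So a contact of $z$ lies in the negative pocket, or it is $D$ itself with sign $+$. Thus $D$ is committed for $z$, and $K_z$ avoids the positive pocket of direction $t^++\eta_z$. This direction is larger than $r$, which is $t^++\eta_y$ or $s^+$. But $z$ has an edge at angle $\gamma_1'\le\gamma(r)$, a contradiction.

Now $n_y$ has angle $\gamma(\theta_y)+\pi$. The $\theta_z$-direction $n_z$ in the wedge of $z$ has its angle in $(\gamma_2',\gamma_1'+2\pi)$. By the claim, this angle is less than $\gamma(\theta_y)+2\pi$. Every arc lies between $n_y$ and $n_z$, or between $n_z$ and the leg. Both of these angles are less than $\pi$, so only the leg leaves $q$. ∎

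*Proof of Theorem 5.* By irreducibility, every face is present, and each boundary vertex is incident only to the owners of its two sides. So the graph on the $V$ interior vertices is connected. If $c$ faces are enclosed, it has $V-1+c$ edges. By Lemma 11,
$$V-1+c\;\le\;V-\#\{\text{interior vertices that no edge leaves}\}.$$

For (a), use only Stage 6, with one-point ranges. This gives $c\le1$.

For (b), suppose that $s^+<\theta''$ and $s^->\theta'$. Lemma 9 gives two vertices, and by Lemma 8 all their edges enter them. They are distinct, because their legs have different signs. This contradicts the inequality. ∎

## 4 Algorithm

### 4.1 Dynamic Program

A *subproblem* $J=(u,v,k,C,\sigma)$ consists of corners $u,v$, a budget $k$, a cell $C$, and signs $\sigma$ for those of $u,v$ that are cusps for $C$. Its *arc* is the counterclockwise part of $\partial P$ from $u$ to $v$.

A *solution* is a generic plan whose frame consists of the corners of the arc, closed by a side from $v$ to $u$. The owner of that side is the *root*. It must have its direction in $C$ and obey $\sigma$, and there may be at most $k$ other faces. Let $S(J)$ be the set of root directions of solutions. If $u=v$, the arc is empty and $S(J)$ consists of all generic directions in $C$.

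Let $vu$ be a wall. By Lemma 4, the optimum is $k+1$ for the least $k$ such that some $S(u,v,k,C,\sigma)$ is nonempty. A triangulation shows that $k<n$, where $n$ is the number of input corners.

**Lemma 12 (Gluing).** *Let two taut plans have frames on opposite sides of a common side $uv$. Suppose the owners of that side have the same direction and obey the same signs at $u$ and $v$. Then merging these two faces gives a plan.*

*Proof.* At $u$ and $v$ the signs agree. Any other cusp $D$ lies strictly inside the boundary arc that belongs to one of the plans. The pocket at $D$ that this plan's owner avoids contains neither $u$ nor $v$. So the other frame avoids it, and by (T1) so does the other plan. ∎

We will see that each $S(J)$ consists of the generic points of a finite union of open intervals with rational ends. We compute these sets by increasing budget, and then by increasing arc length. The set $S(J)$ is empty unless $\{u,v\}$ is tame and obeys $\sigma$. Otherwise we accept a generic $\theta\in C$ in three cases.

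**Case 0 (Wall).** The arc is a single wall.

**Case 1 (Split).** There is a corner $w$ strictly inside the arc such that $\{u,w,v\}$ is tame and obeys $\sigma$ and a sign at $w$. For some $k_1+k_2=k$, the direction $\theta$ lies in both $S(u,w,k_1,C,\cdot)$ and $S(w,v,k_2,C,\cdot)$, with these signs.

**Case 2 (Block).** There are corners $u=u_0,\dots,u_m=v$ in order along the arc, subproblems $J_i=(u_{i-1},u_i,k_i,C_i,\sigma_i)$ with $S(J_i)\neq\emptyset$, and a block on this frame with $c\le1$ enclosed faces, such that:

- $c+\sum_i(k_i+1)\le k$;
- the owner of $vu$ has direction $\theta$ and signs $\sigma$;
- the owner $f_i$ of $u_{i-1}u_i$ has signs $\sigma_i$ and direction $\inf S(J_i)+\varepsilon_i$ or $\sup S(J_i)-\varepsilon_i$;
- an enclosed face has direction $\varepsilon_0$ or $1-\varepsilon_0$ in some cell.

Here $1\gg\varepsilon_1\gg\dots\gg\varepsilon_m\gg\varepsilon_0>0$ are infinitesimals. For fixed $\theta$, only finitely many polynomial sign conditions are involved. So the infinitesimals can be replaced by arbitrarily small generic real numbers without changing any outcome.

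### 4.2 Greedy Choice

**Lemma 13.** *A generic direction $\theta$ is accepted if and only if $\theta\in S(J)$.*

*Proof.* If $\theta$ is accepted, we glue solutions of the smaller subproblems to the block, or to the geodesic triangle $uwv$. This uses Lemma 3 and the argument of Lemma 12. By (G), the directions can be kept jointly generic.

Conversely, let $\theta\in S(J)$, and suppose the arc is not a single wall. If in some solution with root direction $\theta$ the root touches the frame strictly inside the arc, cutting the root there gives Case 1. So assume that this never happens.

Take a solution. Whenever a face touches the boundary circle in a single vertex, give it a side of length zero there. Discard whatever the root cuts off over an empty arc. Let $f_1$ own the first side along the arc, and let $u_1$ be the end of the last side owned by $f_1$. Let $f_2$ own the next side, and so on. Cutting each $f_i$ along the geodesic $u_{i-1}u_i$ splits the solution into a block and solutions of subproblems $J_i$.

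Among all solutions with root direction $\theta$, choose one whose block has the fewest faces, and then the fewest enclosed faces. If $m=1$, the block consists of two faces and one cut. It is valid for every direction of $f_1$ in $C_1$, so Case 2 applies.

If $m\ge2$, the block is irreducible. Indeed, take a version with fewer faces, or with a third face at a boundary vertex, and glue the solutions of the $J_i$ back on. If the third face was enclosed, it no longer is. Otherwise it cuts some $f_i$ off from the root's block, or it is the root touching the inside of the arc. Each outcome contradicts our choices.

By Theorem 5(a), at most one face is enclosed. Replace the infinitesimals by small generic real numbers. Apply Theorem 5(b) to the enclosed face, if there is one, to give it direction $\varepsilon_0$ or $1-\varepsilon_0$. Then apply it to $f_1,\dots,f_m$ in turn, with
$$\theta'=\inf S(J_i)+\varepsilon_i,\qquad \theta''=\sup S(J_i)-\varepsilon_i .$$
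The enclosed face stays outside this interval because $\varepsilon_0<\varepsilon_i$.

Both $\theta'$ and $\theta''$ belong to $S(J_i)$. So after each step we again have a solution with a minimal block, which is again irreducible. At the end, Case 2 applies. ∎

### 4.3 Running Time

**Testing Case 2 for one direction.** We may assume that all vertices of the block have degree three, by inserting edges of length zero. The dual graph is then a triangulation of the cycle formed by the root and $f_1,\dots,f_m$, with at most one interior vertex.

Lanes are convex. By Lemma 2(c), the block therefore exists exactly when we can choose a lane for every face such that:

- each lane contains the contacts of its face and obeys their signs;
- the three lanes of every triangle have a common point.

A *label* consists of a subproblem, one of its two extreme directions, and the corners $s,t$ of a lane. There are polynomially many labels.

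We use the usual dynamic program for triangulating a polygon. A state consists of two labels and a budget. It records whether some chain of sides between them can be triangulated within that budget, and a transition chooses the third label of a triangle. For an interior vertex, we try all its cells, lanes and both extreme directions, and build the fan around it one triangle at a time. Each intersection test involves at most three infinitesimals, whose order is known from the positions of the labels.

**All directions at once.** The outcome of a test is determined by the signs of the $2\times2$ and $3\times3$ determinants of the lines through walls and half-chords. Each determinant is a product of factors of degree at most one in each direction.

Expand a factor that involves $\theta$ in the infinitesimals. Every coefficient is affine in $\theta$ and depends on at most two other labels. The roots of all these coefficients form a set of polynomial size. Between consecutive roots the outcome of Case 2 is constant, so one rational sample per interval suffices.

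Case 1 only takes unions and intersections, and creates no new interval ends. Hence every $S(J)$ has the claimed form, with polynomially many intervals.

**Bit complexity.** Let $L$ bound the bit length of the input coordinates. A root that matters for budget $k$ is computed from at most two extreme directions, with budgets satisfying $k_i+k_j+2\le k$. It is a quotient of two expressions of degree at most one in each of them. Its bit length is thus at most the sum of theirs plus $O(L)$. By induction, all interval ends have $O(nL)$ bits. This proves Theorem 1. ∎

## A Existence of Taut Plans

A continuous map is *cell-monotone* (usually just called monotone) if the preimage of every point is connected. We use two known theorems.

- **Petrunin and Stadler [11].** Let $\Delta$ be a disc with a metric in which any two points are joined by a unique geodesic. Let $\varphi:\mathbb D\to\Delta$ be continuous, and let it map $\partial\mathbb D$ cell-monotonically onto $\partial\Delta$. Suppose $\varphi$ is *saddle*: for every geodesic $g$, every component of $\mathbb D\setminus\varphi^{-1}(g)$ meets $\partial\mathbb D$. Then $\varphi$ is cell-monotone.
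- **Youngs [13]; see [5].** A cell-monotone map of a closed disc onto a closed disc is a uniform limit of homeomorphisms.

*Proof of Lemma 3.* Among the plans with the same frame and owners, no new faces and no larger hulls, take one of minimum total edge length. It exists by compactness.

**The graph is saddle.** Let $g$ be a geodesic. Suppose that a component $B$ of the graph minus $\varphi^{-1}(g)$ misses the boundary circle. Delete whatever the cycles of $B$ enclose, and let $y_1,\dots,y_m\in g$ be the points at which edges leave $B$, in cyclic order.

The walk around $B$ from $y_i$ to $y_{i+1}$ follows one face. It is strictly longer than the part of $g$ between these points, and this part lies in the hull of the face. Hence $\sum_i d(y_i,y_{i+1})<2\,\mathrm{length}(B)$.

Delete $B$ and reconnect the loose ends as follows. Take the $y_i$ farthest along $g$. Prolong its edge back along $g$ to the nearer of $y_{i-1}$ and $y_{i+1}$, and merge the two loose ends there into one. Repeat, and join the last two. No hull grows, and the added length is $\frac12\sum_i d(y_i,y_{i+1})$. This contradicts minimality. Taking $g$ to be a half-chord proves (T1).

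**Approximation by homeomorphisms.** Outside each side, attach a face bounded by that side and the corresponding arc of $\partial P$. Extend $\varphi$ over every face by coning from one of its vertices with geodesics.

Two geodesics intersect in a connected set. So a point of a face that is not mapped into $g$ is joined, outside $\varphi^{-1}(g)$, to the boundary of the face. From there it is joined to the frame, and along a side to the outer circle. Thus the extension is saddle. By the two theorems, it is a uniform limit of orientation-preserving homeomorphisms.

**The remaining properties.** Two consecutive edges cannot leave an interior vertex in the same direction, since merging their initial parts would shorten the plan. The approximating homeomorphisms show that the edges appear in the cyclic order of the graph.

Suppose a wedge exceeds $\pi$ in the interior of $P$, or exceeds $\pi$ and contains the exterior. Then a short segment crosses all edges at the vertex and cuts off a component $B$, which is impossible.

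The boundary of a face is therefore a counterclockwise weakly simple polygon that turns right only around reflex corners of $P$. A shortest path inside the face bends only at such turns, so it is locally shortest in $P$ and hence a geodesic. The face thus bounds its hull, which proves (T2). If the hull of a shield left the vertex outside its wedge, convexity would put the hull on both sides of one of its edges. This proves (T3).

Finally, a maximal segment along which a hull has width zero ends at right turns or at boundary vertices. If the frame consists of corners, both ends are corners, so the direction is critical. This proves (T4). ∎

## B From Plans to Partitions

Take a generic full plan, and choose a lane for every face.

**Connected pieces.** The lanes at a vertex intersect in a convex polygonal set. If this set had neither a corner nor an interior point, then two of the walls and half-chords bounding it would be collinear, or three would be concurrent away from the corners. Genericity excludes both. So every vertex can be placed at a corner or in the interior of all its lanes.

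The plan therefore persists in the polygon $P^-$ obtained by moving every corner slightly inwards along its angle bisector. The lanes of $P^-$ lie in the interiors of those of $P$. Make the plan taut in $P^-$, and approximate it closely by a piecewise linear homeomorphism, as in Appendix A. Give the thin quadrilateral between each wall and its copy in $P^-$ to the owner of the wall. Let each region absorb whatever it encloses, and perturb.

We obtain a partition of $P$ into at most $k$ simple polygons $Q_f$. No two vertices lie on a line of direction $\theta_f$, and:

$(*)$ $Q_f$ meets the closure of each pocket removed from its lane at most in the apex.

**Monotone pieces.** Among such partitions, minimize the total number of local extrema of $\xi_{\theta_f}$ on $\partial Q_f$, summed over all $f$. Suppose that $Q_a$ is not monotone in direction $\theta_a$. Then it has a convex local extremum $x$ whose $\theta_a$-line meets $Q_a$ again. Let $y$ be the next such point on this line.

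By Lemma 2(a) and $(*)$, the open segment $xy$ lies in the interior of the lane of $a$. Together with an arc of $\partial Q_a$, it bounds a bay inside that lane. Counting $x$, this arc has at least two extrema. Move $y$ slightly along $\partial Q_a$ and give the bay to $Q_a$. This creates at most one extremum.

It remains to reroute the other pieces. Consider each component of the cuts in the bay that reaches $xy$. Replace it by a very flat convex arc along $xy$, between its outermost crossings with $xy$. Prolong its other crossing edges up to that arc. Nested components get nested arcs, and the outermost arc becomes the new boundary of $Q_a$.

For every other piece $Q_f$, this replaces parts of its boundary by nearly straight paths between the same ends. Their directions are close to $\theta_a\ne\theta_f$, so the number of extrema does not increase. They run close to segments between points of $Q_f$, so $(*)$ is preserved. The total number of extrema has decreased, a contradiction. Hence all pieces are monotone. ∎

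## C From Partitions to Full Plans

Monotonicity is an open condition, so the directions of a monotone partition can be chosen generic. By Lemma 2(b), the partition is a plan. Its frame may contain points inside walls, so we give each wall to a single face, one wall at a time. The transfer in Case 2 below adapts an argument from the appendix of [1].

Fix a wall $xy$. Consider all plans with these directions, at most $k$ faces, and a single owner for each wall treated earlier. Let $b$ own the part of $xy$ next to $y$. If $K_b\cup\{x\}$ is tame, we attach a strip along the whole wall, give it to $b$, and are done. Suppose that this never happens.

Then at some cusp $D$, one pocket contains $x$ and the other meets $K_b$. The half-chord of the first pocket ends at a point $p$ inside $xy$. Call the half-chord with $p$ nearest to $y$ the *stopper*. Choose the plan according to these criteria, in order:

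1. $D$ is as late as possible on the boundary path from $y$ to $x$ that avoids the wall;
2. $p$ is as close to $x$ as possible;
3. as few hulls as possible leave $D$ in two directions at least $\pi$ apart.

Give $py$ to $b$ and make the plan taut. Any new stopper would cut off a smaller pocket, so by our choice the stopper is unchanged. Hence $Dp$ lies on the boundary of $b$, which turns right at $D$. By (V), the triangle $T=Dpy$ lies in $K_b$.

By symmetry, let $Dp$ be a positive half-chord, at angle $\gamma$. By (V), $y$ is seen from $D$ at an angle $\gamma_y\in(\gamma,A-\pi]$. Let $z$ be the face across the first edge of $Dp$. If $z$ is a shield there, call the part of $K_z$ that leaves $D$ at angles above $\gamma+\pi$ its *back*.

**Case 1: $z$ has a back, and it leaves $D$ only at angles below $\gamma_y+\pi$.** By (V), the points visible from $D$ at angles between $\gamma+\pi$ and $\gamma_y+\pi$ form a triangle with no further reflex corner inside. This triangle contains the back of $z$ and the part of $K_b$ in the negative pocket at $D$.

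A Euclidean convex subset of $P$ is tame, so $K_b$ stays tame when we add the back of $z$ to it. We do so, joining the two at $D$. The stopper does not get worse, and criterion 3 improves. This is a contradiction.

**Case 2: Otherwise.** At each vertex inside $Dp$, prolong one edge from the far side into $T$, until it hits $\partial T$ or an earlier prolongation. Give each part of $T$ to the face across $Dp$ from it.

This can create a right turn only for $z$ at $D$, and only if $z$ is a shield whose other edge has an angle $\gamma'<\gamma_y+\pi$. In that situation the back of $z$ covers the angles $[\gamma',\gamma_y+\pi]$. Since $K_z$ is tame and also leaves $D$ at angle $\gamma$, none of these angles has direction $\theta_z$. So shortest paths in the enlarged faces remain monotone, and we have a plan by Lemma 2(b).

Let $b'$ now own the part of the wall next to $y$, and let $D'$ be the apex of its stopper. Suppose that $D'$ comes before $D$ in criterion 1. Then the pocket at $D'$ that contains $x$ also contains $D$, and the opposite pocket lies beyond the cut $Dy$. The face $b'$ can reach that pocket only through $D$, which contradicts tameness.

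If $D'=D$, then $b'=z$. This face contains the first edge of $Dp$ and has a different direction from $b$, so its stopper ends strictly closer to $x$ than $p$. Thus criterion 1 or 2 improves, which is a contradiction.

So every wall can be given to a single face, and we obtain a generic full plan. Together with Appendix B, this proves Lemma 4. ∎
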